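\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\pv}{\bar{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\symd}{\mathbin{\triangle}}

\begin{document}

\title[Joinings and additivity of Bernoulli factors]{Positive entropy actions are joinings of two Bernoulli shifts but need not have additive Bernoulli factors}
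\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sinai's factor theorem, Bernoulli shift, Rokhlin entropy, joining, f-invariant, non-amenable groups}
\subjclass[2020]{37A35, 37A15}

\begin{abstract}
We strengthen Seward's factor theorem by showing that every free ergodic action of a countably infinite group with positive Rokhlin entropy is generated by two Bernoulli factors, whose bases can be prescribed throughout the optimal range. For non-amenable groups and finite entropy $h$, we construct a Bernoulli factor with base entropy $t$ and relative entropy $r$ whenever $0 \leq r < h < t + r$. Seward asked whether $t + r = h$ can always be achieved. We show that it cannot: every non-abelian free group of finite rank has a free ergodic action of entropy $h$ all of whose non-trivial Bernoulli factors satisfy $t + r > h$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countably infinite group. Each standard probability space $(L,\lambda)$ gives rise to a \emph{Bernoulli shift} $G \acts (L^G,\lambda^G)$, where $(g \cdot x)(g') = x(g^{-1}g')$. We call the Shannon entropy $\sH(L,\lambda) \in [0,\infty]$ its \emph{base entropy}. The \emph{Rokhlin entropy} $h_G(X)$ of an ergodic probability-measure-preserving (p.m.p.) action $G \acts (X,\mu)$ is the infimum of the Shannon entropies of its generating partitions.

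Sinai discovered that positive entropy actions of $\Z$ have Bernoulli factors \cite{Si}, and Ornstein and Weiss carried this over to amenable groups \cite{OW}. The general case is due to Seward.

\begin{thm*}[The factor theorem, Seward \cite{S20}]
A free ergodic p.m.p.\ action $G \acts (X,\mu)$ factors onto each Bernoulli shift whose base entropy is at most $h_G(X)$.
\end{thm*}

This paper studies how much of an action its Bernoulli factors can capture. One may first ask whether they generate it. For $\Z$ the answer is classical.

\begin{thm*}[Smorodinsky--Thouvenot 1979 \cite{ST}]
An ergodic transformation of finite positive entropy is generated by three Bernoulli factors.
\end{thm*}

For amenable groups one can get by with two factors, using Austin's weak Pinsker theorem \cite{A18}. That route is closed in general, because the weak Pinsker property fails for free groups \cite{B22}. Our first result is that two factors nevertheless suffice for every group.

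\begin{thm}\label{thm:join}
Let $G$ be a countably infinite group and let $G \acts (X,\mu)$ be a free ergodic p.m.p.\ action with $h = h_G(X) > 0$. For $i = 1,2$ let $(L_i,\lambda_i)$ have entropy $t_i \in (0,\infty]$. Assume that
\begin{enumerate}
\item[\rm (i)] $t_1 + t_2 > h$ or $t_1 + t_2 = \infty$;
\item[\rm (ii)] $t_1, t_2 \leq h$ or $G$ is non-amenable.
\end{enumerate}
Then there are factor maps $\phi_i : (X,\mu) \to (L_i^G,\lambda_i^G)$ such that $\phi_1 \times \phi_2$ is injective on a conull set. Thus the action is isomorphic to a joining of these two Bernoulli shifts.
\end{thm}

Taking $t_2 = h$ recovers the factor theorem. Neither hypothesis can be weakened. Condition (ii) is forced by the monotonicity of entropy for amenable groups. If (i) fails and the conclusion holds, then some generating partition has Shannon entropy exactly $h < \infty$, and this happens only for Bernoulli shifts \cite[Cor.~1.5]{S19b}.

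A second measure of the size of a factor is the relative entropy of the action over it. Suppose that $h = h_G(X) < \infty$. If a Bernoulli factor has base entropy $t$ and leaves relative entropy $r$, then $t + r \geq h$. Call the factor \emph{additive} if $t + r = h$. For amenable groups this is automatic. Seward asked whether the Bernoulli factors in his theorem can always be chosen to be additive, and in particular whether $(t,r) = (h,0)$ is always attained \cite[Sec.~10]{S20}. He proved that this holds up to an arbitrarily small error (see Theorem \ref{thm:approx} below).

We prove that for non-amenable groups both $t$ and $r$ can be prescribed exactly, anywhere above the line $t + r = h$.

\begin{thm}\label{thm:range}
Let $G$ be a countable non-amenable group and let $G \acts (X,\mu)$ be a free ergodic p.m.p.\ action with $0 < h = h_G(X) < \infty$. If
$$0 \leq r < h < \sH(L,\lambda) + r,$$
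then there is a factor map onto $G \acts (L^G,\lambda^G)$ over which $X$ has relative Rokhlin entropy exactly $r$.
\end{thm}

On the line itself, the answer to Seward's question is negative. The whole line can be missed, even if one allows partitions that are not Bernoulli.

\begin{thm}\label{thm:counter}
Let $G$ be a finitely generated, non-amenable, virtually free group, and let $0 < h < \infty$. There is a free ergodic p.m.p.\ action $G \acts (X,\mu)$ with $h_G(X) = h$ such that
$$\sH(\alpha) + h_G(X \mid \sigma_G(\alpha)) > h$$
for every non-trivial countable partition $\alpha$. In particular, $X$ has positive relative entropy over each of its Bernoulli factors of base entropy $h$.
\end{thm}

For these groups, which include the free group of rank two, this determines the optimal form of the factor theorem with prescribed relative entropy.

\begin{cor}\label{cor:exact}
Let $G$ and $h$ be as in Theorem \ref{thm:counter}, let $t \in (0,\infty]$, and let $r \geq 0$. The following are equivalent:
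\begin{enumerate}
\item[\rm (1)] every free ergodic action of $G$ with Rokhlin entropy $h$ has a Bernoulli factor of base entropy $t$ over which its relative entropy is $r$;
\item[\rm (2)] $r < h < t + r$.
\end{enumerate}
\end{cor}

Theorems \ref{thm:join} and \ref{thm:range} use Seward's results as input. In the first, a Bernoulli factor leaves a small remainder, which we encrypt into a second Bernoulli factor with a one-time pad. The first factor knows the pad only approximately, so we need error-correcting codes at a sequence of scales, in the spirit of \cite{Ki} and \cite{AW}. The second uses an infinite chain of pads produced from ever smaller Bernoulli shifts; a related iteration appears in \cite{B16}.

The main ingredient of Theorem \ref{thm:counter} is Proposition \ref{prop:barrier}. It says that the values of certain random constraints are almost useless as part of a generating partition, although they have large entropy. It is motivated by the limitations of local decoding for Gallager's codes \cite{Ga}, which were used for a different purpose in entropy theory in \cite{ABS}. The proof combines Bowen's f-invariant \cite{B10} with a spectral gap.

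\section{Preliminaries}

Logarithms are to base $2$, and null sets are ignored. We regard a partition as a measurable function $\xi$ on $X$, countably valued unless it is a Bernoulli partition of infinite entropy. For any function $\xi$ we put $\xi_g(x) = \xi(g^{-1} \cdot x)$ and $\xi_W = (\xi_g)_{g \in W}$. We write $\sigma_G(\cdot)$ for the generated $G$-invariant $\sigma$-algebra. Given an invariant $\sigma$-algebra $\cF$, a partition $\alpha$ is \emph{Bernoulli over $\cF$} if the variables $\alpha_g$ are independent of one another and jointly independent of $\cF$. It is \emph{Bernoulli} if this holds for trivial $\cF$.

For an ergodic action and a collection $\cC$ of sets, the outer Rokhlin entropy is
$$h_G(\cC \mid \cF) = \inf\{\sH(\beta \mid \cF) : \cC \subseteq \sigma_G(\beta) \vee \cF\}.$$
We write $h_G(X \mid \cF)$ when $\cC = \cB(X)$, and we abbreviate $h_G(\cdot \mid \sigma_G(\alpha))$ to $h_G(\cdot \mid \alpha)$. We will constantly use \emph{sub-additivity},
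$$h_G(\cC \mid \cF) \leq h_G(\cD \mid \cF) + h_G(\cC \mid \sigma_G(\cD) \vee \cF),$$
and once its countable version \cite[Sec.~2]{S19b}.

In the next three statements $G \acts (X,\mu)$ is free and ergodic, $\cF$ is an invariant $\sigma$-algebra, and $\pv$ is a probability vector.

\begin{thm}[\cite{S19a}]\label{thm:krieger}
If $h_G(X \mid \cF) < \sH(\pv)$, then some partition $\beta$ with distribution $\pv$ satisfies $\sigma_G(\beta) \vee \cF = \cB(X)$.
\end{thm}

\begin{thm}[{\cite[Thm.~9.1]{S20}}]\label{thm:sinai}
If $\sH(\pv) \leq h_G(X \mid \cF)$, then some partition $\pi$ with distribution $\pv$ is Bernoulli over $\cF$. For finite $\pv$ and $\epsilon > 0$ there is moreover $\delta(\pv,\epsilon) > 0$ with the following property. If in addition $\xi$ has distribution $\pv$ and $h_G(\xi \mid \cF) > \sH(\pv) - \delta(\pv,\epsilon)$, then one can arrange that $\mu(\pi \neq \xi) < \epsilon$.
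\end{thm}

\begin{thm}[{\cite[Thm.~10.1, Cor.~10.2]{S20}}]\label{thm:approx}
Let $\epsilon > 0$.
\begin{enumerate}
\item[\rm (i)] If $\pv$ is finite and $\sH(\pv) \leq h_G(X) < \infty$, there is a Bernoulli partition $\alpha$ with distribution $\pv$ and $\sH(\pv) + h_G(X \mid \alpha) < h_G(X) + \epsilon$.
\item[\rm (ii)] There is $\alpha$, Bernoulli over $\cF$, with $h_G(X \mid \sigma_G(\alpha) \vee \cF) = 0$ and $\sH(\alpha) \leq h_G(X \mid \cF) + \epsilon$.
\end{enumerate}
\end{thm}

We also need three facts about Bernoulli shifts.

\begin{thm}\label{thm:bern}
Let $G$ be a countably infinite group.
\begin{enumerate}
\item[\rm (i)] Bernoulli shifts over $G$ of equal base entropy are isomorphic \cite{S22}.
\item[\rm (ii)] If $G$ is non-amenable, every non-trivial Bernoulli shift factors onto every Bernoulli shift \cite{B19}.
\item[\rm (iii)] If $G$ has a free ergodic action of finite Rokhlin entropy $h$, then every Bernoulli shift of base entropy $t \leq h$ has Rokhlin entropy $t$ \cite[Thm.~1.10]{S19b}.
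\end{enumerate}
\end{thm}

Finally, consider a p.m.p.\ action of a free group $\Gamma$ with a finite basis $S$. For an invariant $\sigma$-algebra $\cY$ and a finite-entropy partition $\zeta$, put
$$F(\zeta \mid \cY) = \sH(\zeta \mid \cY) - \sum_{s \in S} \mathrm{I}(\zeta ; \zeta_s \mid \cY),$$
where $\mathrm{I}$ denotes mutual information. This is continuous in $\zeta$ for the Rokhlin metric $\sH(\zeta \mid \zeta') + \sH(\zeta' \mid \zeta)$. We write $F(\zeta)$ when $\cY$ is trivial. For generating $\zeta$, the \emph{f-invariant} $f_\Gamma$ is the infimum of $F(\zeta_W)$ over balls $W$ about the identity; in particular $f_\Gamma \leq F(\zeta)$. It does not depend on $\zeta$, and for a Bernoulli shift it equals the base entropy \cite{B10}. If $\Delta \leq \Gamma$ has finite index, then $f_\Delta = [\Gamma : \Delta] f_\Gamma$ \cite[Thm.~1.1]{S14}. These facts do not require ergodicity.

\section{Coding along orbits}

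Throughout this section $G \acts (X,\mu)$ is free and ergodic. Let $\cM$ be an invariant $\sigma$-algebra whose associated factor $Y$ is free. The map $X \to Y$ is then bijective on orbits. An \emph{$\cM$-blocking of size $n$} is the lift to $X$ of a Borel subrelation of the orbit relation of $Y$ whose classes all have $n$ points. Its classes, called blocks, are ordered by means of a fixed Borel linear order on $Y$.

The first lemma is a version of the familiar existence of ergodic hyperfinite subrelations. The function $\psi$ in it need not be $\cM$-measurable.

\begin{lem}\label{lem:blocks}
Let $\psi : X \to \R^k$ be bounded and measurable. There are $\cM$-blockings $R_i$ of size $2^i$ such that the block averages $\psi^i$ of $\psi$ converge in $L^2$ to $\int \psi \, d\mu$.
\end{lem}

\begin{proof}
Let $R_0$ be equality. We obtain $R_{i+1}$ from a Borel perfect matching $\theta$ of the $R_i$-classes within the orbits of $Y$. Then $\|\psi^i\|^2 - \|\psi^{i+1}\|^2 = e(\theta)/4$, where
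$$e(\theta) = \int |\psi^i([x]) - \psi^i(\theta[x])|^2 \, d\mu(x).$$
Choose $\theta$ so that $e(\theta)$ is at least half of its supremum. Every Borel partial matching extends almost everywhere to a perfect one, because the unmatched set meets almost every orbit in an empty or infinite set.

Fix $g \in G$ and put $n = 2^i$. Form a multigraph on the $R_i$-classes in $Y$ with one edge from $[y]$ to $[g \cdot y]$ for each $y$ for which these classes differ. Its degrees are at most $2n$, so its edges split into $4n$ Borel partial matchings \cite[Prop.~4.6]{KST}. Extend these to perfect matchings $\theta_c$. An edge comes from one point and matches $2n$ points, so
$$\sum_c e(\theta_c) \geq 2n \|\psi^i - \psi^i \circ g\|^2.$$
It follows that
$$\|\psi^i - \psi^i \circ g\|^2 \leq 16\big(\|\psi^i\|^2 - \|\psi^{i+1}\|^2\big) \longrightarrow 0.$$
The reverse martingale $(\psi^i)$ therefore has a $G$-invariant limit, which is constant by ergodicity.
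\end{proof}

Next we transmit a small set $P$ without error through a fixed pattern $E$ of noise.

\begin{lem}\label{lem:code}
For each $p \in (0,1)$ there is $\tau(p) > 0$ with the following property. Suppose that $M \in \cM$ has measure $p$, that $E \subseteq M$ is a Borel set with $\mu(E) \leq p/100$, and that $P \subseteq X$ is a Borel set with $\mu(P) < \tau(p)$. Then there is $B \subseteq M$ with
$$B \in \cM \vee \sigma_G(P) \qquad \text{and} \qquad P \in \cM \vee \sigma_G(B \symd E).$$
\end{lem}

\begin{proof}
For $j \geq 1$ put $p_j = 2^{-j}p$ and choose $\tau_j \in (0,1/8)$ with $\sH(4\tau_j, 1 - 4\tau_j) < p_j/10$. Then $\tau_j \to 0$. Set $\tau(p) = \tau_1$. As $\cM$ is non-atomic, Lyapunov's convexity theorem partitions $M$ into sets $M_j \in \cM$ with $\mu(M_j) = p_j$ and $\mu(E \cap M_j) \leq p_j/100$.

Starting from $P_1 = \varnothing$, we construct sets $B_j \subseteq M_j$ in $\cM \vee \sigma_G(P)$ and sets
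$$P_{j+1} \in \cM \vee \sigma_G\big(P_j,\ B_j \symd (E \cap M_j)\big)$$
with $\mu(P \symd P_{j+1}) < \tau_{j+1}$. Then $B = \bigcup_j B_j$ is as required.

Suppose that $\mu(P \symd P_j) < \tau_j$. For a blocking of size $n$ put $n' = \lfloor p_j n/2 \rfloor$. Call a block \emph{good} if it has at most $2\tau_j n$ points of $P \symd P_j$, at least $n'$ points of $M_j$, and fewer than $n'/20$ points of $E \cap M_j$. By Lemma \ref{lem:blocks} there is an $\cM$-blocking, with $n$ as large as we like, whose good blocks cover measure greater than $1 - \tau_{j+1}$.

Greedily color $\{0,1\}^n$ so that distinct words at Hamming distance at most $4\tau_j n$ have distinct colors. By the entropy bound on the size of Hamming balls, $2^{p_j n/10}$ colors suffice. A maximal subset of $\{0,1\}^{n'}$ with pairwise distances greater than $n'/10$ has at least $2^{n'/2}$ elements, since $\sH(0.1, 0.9) < 1/2$. For large $n$ we may thus assign a distinct codeword from this subset to each color.

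In each block having at least $n'$ points of $M_j$, read the word $1_P$ and write the codeword of its color on the first $n'$ points of $M_j$. Let $B_j$ be the set of points where a $1$ is written. In a good block, the word read from $B_j \symd (E \cap M_j)$ at these points has fewer than $n'/20$ errors, so it determines the color. The word $1_P$ is then the only word of that color within distance $2\tau_j n$ of $1_{P_j}$. Let $P_{j+1}$ be the result of applying this decoding rule in every block, with output zero where the rule is undefined. It agrees with $P$ on the good blocks.
\end{proof}

\begin{prop}\label{prop:absorb}
Let $p \in (0,1)$ and $\pv = (1-p, p/2, p/2)$. There is $\eta(p) > 0$ with the following property. Let $\Sigma$ be an invariant $\sigma$-algebra with $h_G(X \mid \Sigma) \geq \sH(\pv)$, let $P \in \Sigma$ satisfy $\mu(P) < \eta(p)$, and let $\alpha^0$ be a partition with distribution $\pv$ and
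$$h_G(\alpha^0 \mid \Sigma) > \sH(\pv) - \eta(p).$$
Then there is a partition $\beta^0$ with distribution $\pv$ which is Bernoulli over $\Sigma$ and satisfies $P \in \sigma_G(\alpha^0,\beta^0)$.
\end{prop}

\begin{proof}
Put $\eta(p) = \min(\tau(p), \delta(\pv, p/100))$, and name the three symbols $*,0,1$. Theorem \ref{thm:sinai} gives $\pi$, Bernoulli over $\Sigma$ with distribution $\pv$, such that $\mu(\pi \neq \alpha^0) < p/100$. Set
$$M = \{\pi \neq *\}, \qquad \cM = \sigma_G(M), \qquad E = M \cap \big(\{\pi = 1\} \symd \{\alpha^0 = 1\}\big).$$
The factor associated to $\cM$ is a non-trivial Bernoulli shift, hence free. Take $B$ from Lemma \ref{lem:code}, and let $\beta^0$ be obtained from $\pi$ by interchanging $0$ and $1$ on $B$.

Conditionally on $\cM \vee \Sigma$, those variables $\pi_g$ which differ from $*$ are independent fair bits. The set of bits to be flipped is determined by $\cM \vee \Sigma$. So $(\beta^0_g)_{g \in G}$ and $(\pi_g)_{g \in G}$ have the same conditional law, and $\beta^0$ is Bernoulli over $\Sigma$. Finally, $M = \{\beta^0 \neq *\}$ and
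$$B \symd E = M \cap \big(\{\beta^0 = 1\} \symd \{\alpha^0 = 1\}\big).$$
Hence $P \in \sigma_G(\alpha^0,\beta^0)$.
\end{proof}

\section{The factor theorems}

\begin{proof}[Proof of Theorem \ref{thm:join}]
We keep the notation $\pv = (1-p,p/2,p/2)$.

Suppose first that $h < \infty$. By (i) we can write $h = r_1 + r_2$ with $0 < r_i < \min(t_i,h)$. Choose $p$ so small that
$$\sH(\pv) < r_1, \qquad r_2 + \sH(\pv) < \min(t_2,h).$$
Then choose $0 < \tau < \eta(p)$ so small that $\epsilon = \sH(\tau,1-\tau)$ is less than both $\eta(p)$ and $r_1 - \sH(\pv)$.

Apply Theorem \ref{thm:approx}(i) to a product of three finite probability vectors. We obtain a Bernoulli partition $(\alpha^0,\alpha^1,\beta^1)$ with independent components, where $\alpha^0$ has distribution $\pv$ and
$$\sH(\alpha^1) = r_1 - \sH(\pv), \qquad \sH(\beta^1) = r_2, \qquad h_G(X \mid \alpha^0,\alpha^1,\beta^1) < \epsilon.$$
By Theorem \ref{thm:krieger} there is a set $P$ of measure $\tau$ with $\sigma_G(\alpha^0,\alpha^1,\beta^1,P) = \cB(X)$. Put $\Sigma = \sigma_G(\beta^1,P)$. Sub-additivity gives
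$$h_G(X \mid \Sigma) \geq r_1 - \epsilon > \sH(\pv), \qquad h_G(\alpha^0 \mid \Sigma) \geq h_G(X \mid \Sigma) - \sH(\alpha^1) \geq \sH(\pv) - \epsilon.$$
Let $\beta^0$ be given by Proposition \ref{prop:absorb}. Then $\alpha = (\alpha^0,\alpha^1)$ and $\beta = (\beta^0,\beta^1)$ are Bernoulli partitions which together generate, and
$$\sH(\alpha) < \min(t_1,h), \qquad \sH(\beta) < \min(t_2,h).$$

It remains to enlarge them. We have $h_G(X \mid \alpha) \geq h - \sH(\alpha) > 0$. Hence there is a partition of entropy $t_1 - \sH(\alpha)$ which is Bernoulli over $\sigma_G(\alpha)$. If $t_1 \leq h$ this is Theorem \ref{thm:sinai}. Otherwise $G$ is non-amenable, and we follow Theorem \ref{thm:sinai} with Theorem \ref{thm:bern}(ii). Join this partition to $\alpha$, and treat $\beta$ in the same way. Theorem \ref{thm:bern}(i) identifies the resulting factors with the given Bernoulli shifts.

Now suppose that $h = \infty$. By (i) we may assume $t_1 = \infty$. Countable sub-additivity provides a finite partition $\xi$ with $c = h_G(\xi) > 0$. Choose $p$ with $\sH(\pv) < \min(c,t_2)$ and put $\epsilon = \eta(p)/3$. Choose $\xi'$ with $\xi \subseteq \sigma_G(\xi')$ and $\sH(\xi') < c + \epsilon$. By joining to it a non-trivial Bernoulli partition of very small entropy, we may assume that the factor $X'$ generated by $\xi'$ is free. Note that $c \leq h_G(X') < c + \epsilon$.

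Theorem \ref{thm:approx}(i), applied to $X'$, gives a Bernoulli partition $\alpha^0$ with distribution $\pv$ and $h_G(X' \mid \alpha^0) < c + 2\epsilon - \sH(\pv)$. Its outer entropy in $X$ therefore satisfies
$$h_G(\alpha^0) \geq h_G(\xi) - h_G(X' \mid \alpha^0) > \sH(\pv) - 2\epsilon.$$
By Theorem \ref{thm:approx}(ii), $\alpha^0$ has a Bernoulli refinement $\alpha$ with $h_G(X \mid \alpha) = 0$. Necessarily $\sH(\alpha) = \infty$. Theorem \ref{thm:krieger} gives a set $P$ with $\sigma_G(\alpha,P) = \cB(X)$ and with $\mu(P)$ and $\sH(1_P)$ both less than $\epsilon$. Proposition \ref{prop:absorb} applies to $\Sigma = \sigma_G(P)$ and yields a Bernoulli partition $\beta^0$ with $\sigma_G(\alpha,\beta^0) = \cB(X)$. Since $h_G(X \mid \beta^0) = \infty$, we can enlarge $\beta^0$ to have entropy $t_2$ and finish as before.
\end{proof}

For Theorem \ref{thm:range} we need to raise the base entropy of a Bernoulli factor without changing the relative entropy over it.

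\begin{lem}\label{lem:inflate}
Let $G$ be non-amenable, and suppose that it has a free ergodic action of Rokhlin entropy $h \in (0,\infty)$. If $0 < s < t \leq \infty$, then a Bernoulli shift of base entropy $s$ has a Bernoulli factor of base entropy $t$ over which its relative entropy is zero.
\end{lem}

\begin{proof}
Let $K = \{0\} \cup (\{1,2,\ldots\} \times \F_2)$, with $\kappa(0) = 1 - q$ and $\kappa(n,i) = q2^{-n-1}$. We think of a point of $K$ as a label $n \geq 0$, accompanied by a bit if $n \geq 1$. Choose $q > 0$ so small that $\sH(\kappa) < \min(s,h)$. By Theorem \ref{thm:bern}(i) the given shift is the product of $(K^G,\kappa^G)$ with a shift of base entropy $s - \sH(\kappa)$. So it suffices to find a Bernoulli partition of $K^G$ with entropy $\sH(\kappa) + t - s$ and zero relative entropy.

Let $\cM$ be generated by the labels. Let $b^n$ be the bit at the identity when the label there is $n$, and zero otherwise. The factor $\cX_n = \cM \vee \sigma_G(b^n)$ is Bernoulli with base entropy less than $h$. By Theorem \ref{thm:bern}(iii) and sub-additivity, its relative entropy over $\cM$ is at least $q2^{-n}$. Theorems \ref{thm:sinai} and \ref{thm:bern}(ii) therefore give an $\cX_n$-measurable partition $\pi^n$, Bernoulli over $\cM$, with any desired distribution. Take $\sH(\pi^1) = t - s$, and let $\pi^n$ be a fair bit for $n \geq 2$.

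Define $\omega : K^G \to K$ by keeping the label $n$ at the identity and, if $n \geq 1$, replacing its bit by $b^n + \pi^{n+1}$. Condition on $\cM$, so that the $\cX_n$ become independent. The process $(\pi^1_g)$ and the new bits at sites with label less than $n$ are measurable with respect to $\cX_1 \vee \cdots \vee \cX_n$. Given this $\sigma$-algebra, the new bits at sites with label $n$ are independent and fair. It follows that $\omega$ has distribution $\kappa$ and is Bernoulli over $\sigma_G(\pi^1)$. Thus $(\omega,\pi^1)$ is Bernoulli with the desired entropy.

Since $\cX_n \subseteq \sigma_G(\omega) \vee \cX_{n+1}$ for every $n$, the partition $(b^j)_{j \geq n}$ generates together with $\omega$. Its entropy given $\cM$ is $q2^{1-n}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Put $t = \sH(L,\lambda)$. By Theorem \ref{thm:approx}(ii) there is a Bernoulli partition $\alpha$ with $h_G(X \mid \alpha) = 0$ and $s_0 = \sH(\alpha) < t + r$.

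We decompose $\sigma_G(\alpha)$ into independent, possibly trivial, Bernoulli factors $\cP_j$, $\cQ_j$, $\cR_j$ whose base entropies sum to $s_0$, in such a way that $\cQ_j$ has base entropy $2^{-j}s_0$ and
$$h_G(X \mid \cP_j) \geq r \geq h_G(X \mid \cP_j \vee \cQ_j).$$
Begin with $\cQ_0 = \sigma_G(\alpha)$. At each step use Theorem \ref{thm:bern}(i) to split $\cQ_j$ into independent halves $\cQ'$ and $\cQ''$. If $h_G(X \mid \cP_j \vee \cQ') \geq r$, move $\cQ'$ into $\cP_j$. Otherwise move $\cQ''$ into $\cR_j$. The remaining half is $\cQ_{j+1}$.

The factor $\cP = \bigvee_j \cP_j$ is a product of Bernoulli shifts, so it is Bernoulli, say of base entropy $s$. Since $\cP_j \subseteq \cP \subseteq \cP_j \vee \cQ_j$, sub-additivity gives $|h_G(X \mid \cP) - r| \leq 2^{-j}s_0$ for all $j$. Hence $h_G(X \mid \cP) = r$, and $s > 0$ because $r < h$. Moreover $h_G(X \mid \cP_j)$ is at most the base entropy of $\cQ_j \vee \cR_j$, so $r \leq s_0 - s$ and $s < t$. Now apply Lemma \ref{lem:inflate} to $\cP$. By sub-additivity, the relative entropy of $X$ over the resulting factor is still $r$.
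\end{proof}

\section{An entropy inequality for free groups}

A \emph{box} in $V^D$ is a product $B_1 \times \cdots \times B_D$ of subsets of $V$. The following lemma uses the standard random construction of extractors (cf.\ \cite{CG}).

\begin{lem}\label{lem:check}
Let $D \geq 2$, and let $V$ and $C$ be finite $\F_2$-vector spaces with $|C| \leq |V|$ and $|V| > D$. There is a map $a : V^D \to C$ such that
\begin{enumerate}
\item[\rm (i)] for any $v_1,\ldots,v_{D-1}$ and uniformly random $v_D$, the value $a(v_1,\ldots,v_D)$ is uniform in $C$;
\item[\rm (ii)] $|B \cap a^{-1}(c)| \leq 2|B|/|C| + |V|^3$ for every box $B$ and every $c \in C$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $a' : V^{D-1} \to C$ uniformly at random. For a box $B' \subseteq V^{D-1}$ and $c \in C$, the number $N = |B' \cap a'^{-1}(c)|$ satisfies
$$\E\, 2^N = (1 + 1/|C|)^{|B'|} \leq 2^{2|B'|/|C|}.$$
So $N > 2|B'|/|C| + |V|^2$ with probability at most $2^{-|V|^2}$. There are at most $2^{D|V|}$ pairs $(B',c)$, so some $a'$ avoids all of these events. Put $a = a'(v_1,\ldots,v_{D-1}) + \rho(v_D)$, where $\rho : V \to C$ is a linear surjection. Then (i) is clear, and (ii) follows by summing over $v_D \in B_D$.
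\end{proof}

We call such a map a \emph{check}. The next proposition shows that a generating partition which reveals the value of a check must pay for nearly all of that value, on top of the lower bound that comes from the f-invariant.

\begin{prop}\label{prop:barrier}
For each $\epsilon \in (0,1)$ there are $D > 9$ and $\ell_0 > \log D$ with the following property. Let $a : V^D \to C$ be a check with $\ell = \log|V| \geq \ell_0$. Let $\Gamma$ be a free group with a finite basis $S$, and let $S_* = \{s_1,\ldots,s_D\}$ be a $D$-element subset of $S$. Let $\Gamma \acts (Z,\nu)$ be a p.m.p.\ action, $\cY$ an invariant $\sigma$-algebra, $u : Z \to V$ a partition, and $f \geq \epsilon\ell$ a real number. Assume that
\begin{enumerate}
\item[\rm (a)] the operator $\psi \mapsto \sum_{s \in S_*} \psi_s$ has norm at most $3\sqrt{D}$ on $L^2_0(Z,\nu)$;
\item[\rm (b)] $F(\zeta \mid \cY) \geq f$ for every finite-entropy partition $\zeta$ refining $u$.
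\end{enumerate}
Let $\xi$ be a finite-entropy partition such that $u$ is $\sigma_\Gamma(\xi) \vee \cY$-measurable and $a(u_{s_1},\ldots,u_{s_D})$ is a function of $(\xi,u)$. Then
$$\sH(\xi \mid \cY) \geq f + \log|C| - 3\epsilon\ell.$$
\end{prop}

\begin{proof}
Choose $D > 9$ with $(D-1)\epsilon > 5$ and
$$\frac{64D}{((D-1)\epsilon - 5)^2} \leq \frac{\epsilon}{2}.$$
Choose $\ell_0 > \log D$ so that for all $\ell \geq \ell_0$,
\begin{equation}\label{eq:ell}
D2^{-\ell/D} \leq \epsilon/2, \qquad 2 + D + D\log(e(\ell+2)) \leq \epsilon\ell.
\end{equation}
All entropies and conditional distributions in this proof are also conditioned on $\cY$, which we omit from the notation.

\emph{Step 1: a stopping time.}
List $\Gamma$ in order of non-decreasing word length, and let $W_i$ consist of the first $i$ elements. For finite $W \subseteq \Gamma$ put
$$\Phi(W) = \sH(\xi_W) - \sum_{s \in S} \sH(\xi_{W \cap sW}).$$
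Let $i \geq 2$, write $W_i = W_{i-1} \cup \{g\}$, and let $t = s^{\pm 1}$ be the first letter of $g$, where $s \in S$. In the left Cayley graph, the only neighbor of $g$ in $W_{i-1}$ is $t^{-1}g$. So in passing from $W_{i-1}$ to $W_i$, only the intersection belonging to $s$ changes. It gains the element $g$ if $t = s$, and the element $sg$ if $t = s^{-1}$. In either case invariance gives
$$\Phi(W_i) - \Phi(W_{i-1}) = \sH(\xi_g \mid \xi_{W_{i-1}}) - \sH(\xi_g \mid \xi_{W_{i-1} \cap tW_{i-1}}) \leq 0.$$
This is a form of Bowen's monotonicity under splittings \cite{B10}. Hence $\Phi(W_i) \leq \Phi(W_1) = \sH(\xi)$ for all $i \geq 1$.

We have $\sH(u) \geq f \geq \epsilon\ell$ by (b), while $\sH(u \mid \xi_{W_i}) \to 0$. So there are consecutive sets $W = W_{i-1}$, possibly empty, and $W' = W_i$ with
$$\sH(u \mid \xi_W) \geq \epsilon\ell > \sH(u \mid \xi_{W'}).$$
Put $E_s = W' \cap sW'$. By the preceding paragraph there is $S' \subseteq S_*$ with $|S'| = D-1$ such that $E_s \subseteq sW$ for every $s \in S'$.

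Apply (b) to $\zeta = (\xi_{W'}, u, u_{S_*})$. For every $s \in S$, both $\zeta$ and $\zeta_s$ determine $\xi_{E_s}$. For $s \in S_*$ they both determine $u_s$ as well. Bounding the mutual informations from below by the entropies of these common functions, we obtain
\begin{equation}\label{eq:gain}
f \leq \Phi(W') + \sH(u \mid \xi_{W'}) - \Delta \leq \sH(\xi) + \epsilon\ell - \Delta,
\end{equation}
where
$$\Delta = \sum_{s \in S_*} \sH(u_s \mid \xi_{E_s}) - \sH(u_{S_*} \mid \xi_{W'}, u).$$
It remains to show that $\Delta \geq \log|C| - 2\epsilon\ell$.

\emph{Step 2: the inputs of the check are usually uncertain.}
Let $J$ be the information function of $u$ given $\xi_W$, that is, minus the logarithm of the conditional probability of the value taken by $u$. Then $\E J \geq \epsilon\ell$. Also $\nu(J > \ell + b) \leq 2^{-b}$ for $b \geq 0$, whence $\|J\|_2 \leq \ell + 3 \leq 2\ell$.

By (a), the operator $\psi \mapsto \sum_{s \in S'} \psi_s$ has norm at most $4\sqrt{D}$ on $L^2_0$. So $\sum_{s \in S'} J_s$ has mean at least $(D-1)\epsilon\ell$ and variance at most $64D\ell^2$. By Chebyshev's inequality,
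$$\nu\Big(\sum_{s \in S'} J_s < 5\ell\Big) \leq \epsilon/2.$$

For $s \in S_*$ let $I^s$ be the information function of $u_s$ given $\xi_{E_s}$. The translate $J_s$ is the information function of $u_s$ given $\xi_{sW}$. If $s \in S'$ then $E_s \subseteq sW$, and conditioning on $\xi_{sW}$ gives
$$\E\, 2^{J_s - I^s} \leq \E \sum_{v \in V} \nu(u_s = v \mid \xi_{E_s}) = 1.$$
Therefore $\nu(I^s < J_s - \ell/D) \leq 2^{-\ell/D}$ for $s \in S'$. Together with \eqref{eq:ell} this shows that
\begin{equation}\label{eq:uncertain}
\nu\Big(\sum_{s \in S_*} I^s \geq 4\ell\Big) \geq 1 - \epsilon.
\end{equation}

\emph{Step 3: counting.}
Put $j^s = \lceil I^s \rceil$ and $j = \sum_{s \in S_*} j^s$. Each $j^s$ is a non-negative integer variable of mean at most $\ell + 1$, so $\sH(j^s) \leq \log(e(\ell+2))$. Consider the random sets
$$B_s = \{v \in V : \nu(u_s = v \mid \xi_{E_s}) \geq 2^{-j^s}\}.$$
The box $B = \prod_{s \in S_*} B_s$ contains $u_{S_*}$ and has at most $2^j$ elements. Both $B$ and $c = a(u_{S_*})$ are determined by $\xi_{W'}$, $u$, the variables $j^s$, and $\cY$. If $j \geq 4\ell$ then $|V|^3 \leq 2^j/|C|$, so Lemma \ref{lem:check}(ii) gives $|B \cap a^{-1}(c)| \leq 3 \cdot 2^j/|C|$. Using \eqref{eq:uncertain}, we conclude that
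\begin{align*}
\sH(u_{S_*} \mid \xi_{W'}, u) &\leq D\log(e(\ell+2)) + \E \log|B \cap a^{-1}(c)| \\
&\leq D\log(e(\ell+2)) + \E j + 2 - (1-\epsilon)\log|C|.
\end{align*}
Now $\E j \leq D + \sum_{s \in S_*} \sH(u_s \mid \xi_{E_s})$ and $\log|C| \leq \ell$. So \eqref{eq:ell} yields $\Delta \geq \log|C| - 2\epsilon\ell$, and \eqref{eq:gain} completes the proof.
\end{proof}

\section{An action with no additive partition}

Fix $G$ and $h$ as in Theorem \ref{thm:counter}. We start from a full shift and impose checks in stages, along a decreasing chain of finite-index subgroups. After each stage the system is again a full shift over a subgroup, which gives the upper bound on entropy. The checks are arranged so that Proposition \ref{prop:barrier} applies to each of many sparse sets of coordinates. Revealing such a set then hardly lowers the Rokhlin entropy, whereas an additive partition would force a definite decrease.

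\subsection*{Choosing subgroups}
Let $G_1 \geq \cdots \geq G_n$ be finite-index free subgroups of $G$, where $n \geq 0$. Let $S_j$ be a subset of a basis of $G_j$, and put $A_j = \sum_{s \in S_j} s$. In the regular representation $A_j$ has norm at most $2\sqrt{|S_j|}$ \cite{AO}. Call a finite-index free subgroup $\Gamma$, contained in all the $G_j$, \emph{admissible} if each $A_j$ has norm at most $3\sqrt{|S_j|}$ on $\ell^2_0(G_j/\Gamma)$.

\begin{lem}\label{lem:subgroups}
If $\Gamma$ is admissible, then it has admissible subgroups $\Gamma_i$, with index tending to infinity, such that for each $g \in G \setminus \{1\}$ the proportion of $G/\Gamma_i$ fixed by $g$ tends to zero.
\end{lem}

\begin{proof}
Bordenave and Collins proved that independent uniformly random permutation matrices, restricted to the vectors of sum zero, are strongly asymptotically free in probability \cite[Thm.~3]{BC}. Since $\Gamma$ has rank at least two, the resulting random actions of $\Gamma$ are transitive with high probability. Their stabilizers give subgroups $\Gamma_i$, of index tending to infinity, with two properties. First, each non-identity element of $\Gamma$ fixes a vanishing proportion of $\Gamma/\Gamma_i$. Second, the norm on $\ell^2_0(\Gamma/\Gamma_i)$ of each fixed matrix over $\mathbb{C}\Gamma$ converges to its norm in the regular representation.

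An element $g \neq 1$ either moves a given fiber of $G/\Gamma_i \to G/\Gamma$ or acts on it as a fixed conjugate of $g$ lying in $\Gamma$. This proves the claim about fixed points. Next,
$$\ell^2_0(G_j/\Gamma_i) = \ell^2_0(G_j/\Gamma) \oplus \mathrm{Ind}_\Gamma^{G_j} \ell^2_0(\Gamma/\Gamma_i).$$
On the second summand $A_j$ acts by a fixed matrix over $\mathbb{C}\Gamma$, whose norm in the regular representation is at most $2\sqrt{|S_j|}$. So $\Gamma_i$ is admissible for large $i$.
\end{proof}

\subsection*{The construction}
Fix an integer $d_0 > h$ and put $\Omega = (\F_2^{d_0})^G$. A \emph{chart} over a finite-index subgroup $\Gamma$ is a continuous $\Gamma$-equivariant injection $\iota : (\F_2^k)^\Gamma \to \Omega$. Its \emph{rate} is $k/[G:\Gamma]$. If $\Gamma' \leq \Gamma$ has index $q$, grouping coordinates along a transversal for $\Gamma' \backslash \Gamma$ identifies $(\F_2^k)^\Gamma$ with $((\F_2^k)^q)^{\Gamma'}$. In this way $\iota$ is also a chart over $\Gamma'$, with the same rate and image.

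Fix finite sets $Q_0 \subseteq Q_1 \subseteq \cdots$ with union $G$, and a free subgroup $G_0$ of finite index. Let $\iota_0$ be the identity map of $\Omega$, regarded as a chart over $G_0$. We construct charts $\iota_n : V_n^{G_n} \to \Omega$ of rate $d_n > h$, together with sets $S_n$ for $n \geq 1$, keeping $G_n$ admissible. Suppose that $\iota_n$ is given. Stage $n$ has four steps.

(1) By continuity and equivariance there is $w \geq 1$ such that, for every $g \in G$, the restriction $\iota_n(z)|_{gQ_n}$ depends on at most $w$ of the binary coordinates of $z$. Choose an admissible $\Lambda \leq G_n$ whose index $N = N_n = [G:\Lambda] \geq 2^n$ is so large that
$$k = Nd_n \qquad \text{and} \qquad m = \lfloor N(d_n - h)/2 \rfloor$$
satisfy $(k+1)^w < 2^m$. Note that $m \leq k/2$. Regard $\iota_n$ as a chart on $(\F_2^k)^\Lambda$.

(2) Choose $e_1,\ldots,e_k \in \F_2^m$ so that the first $m$ form a basis and each later one lies outside the span of any $w-1$ earlier ones. This greedy choice, the Gilbert--Varshamov construction, is possible because $(k+1)^w < 2^m$. Put
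$$C' = \{(\langle v, e_i \rangle)_{i \leq k} : v \in \F_2^m\} \leq \F_2^k,$$
and let $V'$ be a complementary subspace. Any $w$ of the $e_i$ are independent, and so extend to a basis drawn from the $e_i$. Consequently, for each coset $\Lambda g$ there is $T = T(\Lambda g) \subseteq \{1,\ldots,k\}$ such that
\begin{itemize}
\item the restriction map $C' \to \F_2^T$ is bijective;
\item $\iota_n(z)|_{\Lambda gQ_n}$ depends only on $(z(\gamma)|_T)_{\gamma \in \Lambda}$.
\end{itemize}

(3) Put $\epsilon_n = 2^{-n}h/(Nd_0)$, and take $D$ and $\ell_0$ from Proposition \ref{prop:barrier} for $\epsilon_n$. Choose an admissible $G_{n+1} \leq \Lambda$ of index $q$ so large that its rank is at least $D$ and $q(k-m) \geq \ell_0$. Require also that each element of $Q_n \setminus \{1\}$ fix at most a proportion $2^{-n}$ of $G/G_{n+1}$. Let $S_{n+1} = \{s_1,\ldots,s_D\}$ be part of a basis of $G_{n+1}$. The new admissibility condition is vacuous for $G_{n+1}$ itself.

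(4) Over $G_{n+1}$, the alphabet of $\iota_n$ is $(\F_2^k)^q = V_{n+1} \oplus C$, where $V_{n+1} = (V')^q$ and $C = (C')^q$. Choose a check $a : V_{n+1}^D \to C$. For $v \in V_{n+1}^{G_{n+1}}$ define $\iota_{n+1}(v) = \iota_n(z)$, where
\begin{equation}\label{eq:chart}
z(\gamma) = v(\gamma) + a\big(v(\gamma s_1), \ldots, v(\gamma s_D)\big), \qquad \gamma \in G_{n+1}.
\end{equation}

This is a chart of rate $d_{n+1} = (k-m)/N$, and
$$\tfrac12 (d_n - h) \leq d_{n+1} - h \leq \tfrac12 (d_n - h) + 2^{-n}.$$
So $d_n$ decreases to $h$. The images $K_n$ of the charts decrease as well. For $T$ as in (2), let $\rho_T : (\F_2^k)^q \to (\F_2^T)^q$ be the restriction map. It is bijective on $C$.

\begin{lem}\label{lem:marginal}
For every $g \in G$, the images of the uniform product measures under $\iota_n$ and $\iota_{n+1}$ have the same marginal on $gQ_n$.
\end{lem}

\begin{proof}
Let $T = T(\Lambda g)$. It suffices to show that when $v$ is uniformly random, the variables $\rho_T(z(\gamma))$ given by \eqref{eq:chart} are independent and uniform. Let $\chi : G_{n+1} \to \Z$ be the homomorphism sending $s_D$ to $1$ and the other basis elements to $0$. Condition on the restriction of $v$ to $\{\chi \leq i\}$. The variables with $\chi(\gamma) < i$ are then determined. Those with $\chi(\gamma) = i$ are functions of the distinct fresh coordinates $v(\gamma s_D)$, so they are independent, and they are uniform by Lemma \ref{lem:check}(i).
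\end{proof}

Let $Y = \varprojlim G/G_n$, with its invariant probability measure. By (3), $G$ acts essentially freely on $Y$. Put $X = Y \times \Omega$ with the diagonal action, and let $\cY$ be the $\sigma$-algebra generated by the first coordinate. Let $\mu_n$ be the law of
$$(y,\ g \cdot \iota_n(v)), \qquad \text{where } y_n = gG_n,$$
and where $y \in Y$ and $v \in V_n^{G_n}$ are independent and uniform. This measure does not depend on the choice of representatives $g$, and it is $G$-invariant. By Lemma \ref{lem:marginal}, the law of $(y, x|_{Q_n})$ is the same under all $\mu_j$ with $j \geq n$. These laws define an invariant measure $\mu$ on $X$, and $G \acts (X,\mu)$ is essentially free.

The set $Z_n = \{(y,x) : y_n = G_n,\ x \in K_n\}$ is compact and $G_n$-invariant. It has full measure in $\{y_n = G_n\}$ for each $\mu_j$ with $j \geq n$, and hence for $\mu$. Let $\nu_{n,j}$ and $\nu_n$ be the normalized restrictions of $\mu_j$ and $\mu$ to $Z_n$. Define $u^n : Z_n \to V_n$ by $u^n(y,x) = \iota_n^{-1}(x)(1)$. This function is locally constant, and its $G_n$-translates determine $x$.

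\begin{lem}\label{lem:hyp}
For $n \geq 1$ the action $G_n \acts (Z_n,\nu_n)$ has the following properties.
\begin{enumerate}
\item[\rm (a)] $A_n$ has norm at most $3\sqrt{|S_n|}$ on $L^2_0(Z_n,\nu_n)$.
\item[\rm (b)] $F(\zeta \mid \cY) \geq [G:G_n]\,h$ for every finite-entropy partition $\zeta$ refining $u^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Any finite family of locally constant functions on $Z_n$ has the same joint law with $y$ under $\nu_n$ as under $\nu_{n,j}$, once $j$ is large. By density and continuity it therefore suffices to prove both statements for $\nu_{n,j}$. In (b) we may assume moreover that $\zeta$ is a finite-valued function of $(y_j,x)$.

(a) On the $\cY$-measurable functions the bound holds by admissibility. Their orthogonal complement in $L^2(\nu_{n,j})$ is induced from the representation of $G_j$ on
$$L^2(\{y \in Y : y_j = G_j\}) \otimes L^2_0(V_j^{G_j}).$$
The second tensor factor is a multiple of the regular representation, since $G_j$ is torsion-free. By Fell absorption and induction, the complement is a multiple of the regular representation of $G_n$. There the norm is at most $2\sqrt{|S_n|}$.

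(b) Let $Z'$ be the factor of $(Z_n,\nu_{n,j})$ given by $(y_j,x)$, and let $Y' = G_n/G_j$. The partition $(\zeta,y_j)$ generates $Z'$, the partition $y_j$ is invariant, and $x$ is conditionally independent of $y$ given $y_j$. Therefore
$$F(\zeta \mid \cY) = F(\zeta \mid y_j) = F((\zeta,y_j)) - F(y_j) \geq f_{G_n}(Z') - f_{G_n}(Y').$$
Let $\Delta$ be the normal core of $G_j$ in $G_n$. As a $\Delta$-action, $Z'$ is the product of the trivial action on $Y'$ with a Bernoulli shift of base entropy $[G:\Delta]\,d_j$. Hence $f_\Delta(Z') - f_\Delta(Y') = [G:\Delta]\,d_j$. The subgroup formula now gives
$$f_{G_n}(Z') - f_{G_n}(Y') = [G:G_n]\,d_j \geq [G:G_n]\,h. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Since $3\sqrt{|S_1|} < |S_1|$, Lemma \ref{lem:hyp}(a) shows that $G_1$ acts ergodically on $Z_1$. The translates of $Z_1$ cover $X$, so $\mu$ is ergodic.

Extend $u^n$ by a constant outside $Z_n$, and join it with the indicators of the sets $Z_j$, $j \geq n$. The result is a generating partition of entropy at most $d_n + \sum_{j \geq n} \sH(1_{Z_j})$. Since $\mu(Z_j) \leq 2^{1-j}$, letting $n \to \infty$ gives $h_G(X) \leq h$.

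Now let $\alpha$ be a countable partition, possibly trivial. We may assume $\sH(\alpha) < \infty$. Choose functions $\hat\alpha^n$ of $(y, x|_{Q_n})$ with $\mu(\alpha \neq \hat\alpha^n) \to 0$. Let $\theta^n$ equal $\alpha$ on $\{\alpha \neq \hat\alpha^n\}$ and a new symbol elsewhere. Then $(\hat\alpha^n,\theta^n)$ determines $\alpha$, and $\sH(\theta^n) \to 0$ by dominated convergence. We claim that for every $n$,
\begin{equation}\label{eq:main}
\sH(\alpha) + h_G(X \mid \alpha) \geq h + \frac{\sH(\alpha) - \sH(\theta^n) - 3h2^{-n}}{N_n}.
\end{equation}
For trivial $\alpha$ this gives $h_G(X) \geq h$. For non-trivial $\alpha$ the numerator is positive when $n$ is large. So the theorem follows from \eqref{eq:main}.

We use the notation of stage $n$, and write $\Gamma = G_{n+1}$, $M = [G:\Gamma]$, $\nu = \nu_{n+1}$ and $u = u^{n+1}$. Let $R$ be a transversal for $\Gamma \backslash G$. The sets $g^{-1} \cdot Z_{n+1}$, $g \in R$, partition $X$ into $M$ pieces of equal measure. So every partition $\omega$ of $X$ satisfies
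\begin{equation}\label{eq:average}
\sum_{g \in R} \sH_\nu(\omega_g) \leq M\,\sH_\mu(\omega).
\end{equation}

Let $\beta$ be a finite-entropy partition such that $(\alpha,\beta)$ generates $X$. Given a coset $O \in \Lambda \backslash G$, define partitions of $Z_{n+1}$ by
\begin{align*}
\pi^O &= \rho_{T(O)}\big(u + a(u_{s_1},\ldots,u_{s_D})\big), \\
\xi^O &= \big(\pi^O,\ \beta_R,\ \alpha_{R \setminus O},\ (\theta^n)_{R \cap O}\big).
\end{align*}
By \eqref{eq:chart} and the choice of $T(O)$, the $\Gamma$-translates of $\pi^O$ determine $x|_{OQ_n}$. Together with $\cY$ they therefore determine $\hat\alpha^n_g$ for every $g \in O$. It follows that $\sigma_\Gamma(\xi^O) \vee \cY$ contains $\alpha_g$ and $\beta_g$ for all $g \in G$, and hence contains $u$. Since $\rho_{T(O)}$ is linear and bijective on $C$, the pair $(\pi^O,u)$ determines $a(u_{s_1},\ldots,u_{s_D})$, and $\sH_\nu(\pi^O) \leq \log|C|$.

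We have $\ell = \log|V_{n+1}| \leq Md_0$, so $f = Mh$ is at least $\epsilon_n\ell$. By Lemma \ref{lem:hyp}, Proposition \ref{prop:barrier} applies and gives
$$\sH_\nu(\xi^O) \geq Mh + \log|C| - 3\epsilon_n Md_0$$
for every $O$. On the other hand, each $g \in R$ lies in exactly one of the $N$ cosets $O$. Averaging over $O$ and using \eqref{eq:average}, we find a coset with
$$\sH_\nu(\xi^O) \leq \log|C| + M\Big(\sH(\beta) + \Big(1 - \frac1N\Big)\sH(\alpha) + \frac1N \sH(\theta^n)\Big).$$
Comparing these two bounds, and recalling that $\epsilon_n d_0 = 2^{-n}h/N$, yields
$$\sH(\alpha) + \sH(\beta) \geq h + \frac{\sH(\alpha) - \sH(\theta^n) - 3h2^{-n}}{N}.$$
The right side does not depend on $\beta$. By Theorem \ref{thm:krieger} the infimum of $\sH(\beta)$ is $h_G(X \mid \alpha)$, which proves \eqref{eq:main}.
\end{proof}

\section{Further results and discussion}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
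Theorem \ref{thm:range} shows that (2) implies (1). Assume (1). Then $t + r > h$ by Theorem \ref{thm:counter}, and clearly $r \leq h$. To exclude $r = h$, let $X$ be a Bernoulli shift of base entropy $h$ with coordinate partition $\xi$. Its Rokhlin entropy is $h$, by Theorems \ref{thm:counter} and \ref{thm:bern}(iii). Suppose that $\cF$ is a factor with $h_G(X \mid \cF) = h$. Then $\sH(\xi \mid \cF) = h$. By \cite[Thm.~3.3]{S19b}, if $\sH(\xi_W \mid \cF) < |W|\,\sH(\xi \mid \cF)$ for some finite $W$, then $h_G(\xi \mid \cF) < \sH(\xi \mid \cF)$. Hence $\sH(\xi_W \mid \cF) = \sH(\xi_W)$ for every finite $W$. So $\cF$ is independent of $\cB(X)$ and is trivial.
\end{proof}

The proof of Theorem \ref{thm:counter} depends on the tree through the f-invariant, and the example has a profinite factor. We do not know whether every non-amenable group with an action of finite positive entropy has such an action without non-trivial additive Bernoulli factors. Nor do we know whether the example can be made to have completely positive entropy.

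\end{document}
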